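\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gJ}{\mathfrak{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Asymptotic diagonalization of discrete Lax operators around arbitrary singularities and the number of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete Lax operator, rational in the fields and in the spectral parameter, is block-diagonalized around an arbitrary singular point, and the resulting conserved densities are counted. Under one rank condition, the number of independent densities of order at most $\ell$, collected from all singular points and all blocks, is $c\ell+O(1)$. The rational constant $c$ is expressed through the Newton polygons of the operator and the degree of its essential spectral parameter. All relations between the densities are found up to a finite-dimensional space, and the order of each density is found up to a bounded error. We obtain $c=1$ for the quad systems of type $A^{(1)}_{N-1}$ for every $N$, and $c=1/2$ for the discrete Tzitzeica equation.
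\end{abstract}

\section{Introduction}

Formal diagonalization, introduced for differential Lax operators by Drinfeld and Sokolov \cite{DS}, was developed for lattices by Habibullin, Yangubaeva and Poptsova \cite{HY,HP}. It concerns the linear system
\begin{equation}\label{sys}
y_{n+1}=D^n(f)\,y_n,\qquad f\in GL_N(K(\lambda)).
\end{equation}
Here $K$ is the field of rational functions of the variables $u_n=(u_n^1,\dots,u_n^d)$, $n\in\ZZ$, and $D$ is the shift $u_n\mapsto u_{n+1}$. We assume that $\det f$ is a function of the fields times a function of $\lambda$. This holds when the positions of the singular points do not depend on the fields, as in \cite{HP}.

Let $\xi$ be a local parameter at a singular point. The main theorem of \cite{HP} block-diagonalizes (\ref{sys}) provided that the potential has the \emph{special form}
\begin{equation}\label{special}
P(\xi)Z,\qquad Z=\diag(\xi^{\gamma_1}E_1,\dots,\xi^{\gamma_r}E_r),\qquad \gamma_1<\dots<\gamma_r .
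\end{equation}
Here $E_i$ is the unit matrix of size $e_i$, the factor $P$ is regular, and the leading principal minors of $P(0)$ of orders $e_1,\ e_1+e_2,\dots,N$ are nonzero. The logarithm of the determinant of each block then generates a series of conservation laws.

That theorem leaves two questions open. The first, raised in \cite{HP}, is whether the special form can always be reached. The second is how much the series contain. Their coefficients may be total differences, and different blocks or singular points may repeat the same laws. Later work treats periodic coefficients \cite{GHY}, Darboux matrices accompanied by a differential Lax operator \cite{Mik}, and potentials with a suitable leading block \cite{HK}. Each of these methods starts from a structural assumption. Infinite hierarchies of conservation laws are known for particular models, such as the lattice KdV and Boussinesq equations \cite{RS,XN}. We know of no general count.

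In this article we address both questions. Theorem 1 shows that the special form always exists if field-dependent cut-off (shearing) transformations and fractional powers of $\xi$ are allowed. The exponents $\gamma_i=\gamma_i(a)$ are then invariants of the point $\lambda=a$. The underlying splitting is the Dieudonn\'e--Manin slope decomposition of a difference module \cite[Ch.~14]{Ked}, and we claim no novelty for it. We give a direct proof because we need control of the denominators.

The main result is Theorem 2. Under a rank condition, the number $\mathcal N(\ell)$ of independent densities of order at most $\ell$ given by the method is
\begin{equation}\label{count}
\mathcal N(\ell)=\frac{\ell}{\kappa}\sum_{a\in\CC\cup\{\infty\}}\bigl(\gamma_{\max}(a)-\gamma_{\min}(a)\bigr)+O(1).
\end{equation}
The integer $\kappa$ is the degree of the rational function of $\lambda$ on which certain gauge invariants of $f$ actually depend. It accounts for reduction symmetries such as $\lambda\to-\lambda$.

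\medskip
{\bf Example.} The Lax equation of the lattice equation H1 is equivalent to $x_{n+2}+(u_{n+2}-u_n)x_{n+1}+\lambda x_n=0$. The orders of the three coefficients in $\xi$ are $0,0,1$ at $\lambda=0$ and $0,0,-1$ at $\lambda=\infty$. The exponents are the slopes of the corresponding Newton polygons, namely $(0,1)$ and $(-\frac12,-\frac12)$. So only $\lambda=0$ contributes to the sum in (\ref{count}).
\medskip

The article is organized as follows. The diagonalization theorem is proved in \S2. In \S3 we compute the first and second variations of the densities and state Theorem 2. Relations between the series are found in \S4, and the orders of the densities in \S5. Two models from \cite{HP} are treated in \S\S6--7. An algebraic lemma is proved in the Appendix.

\section{Asymptotic diagonalization around an arbitrary point}

Fix $a\in\CC\cup\{\infty\}$ and an analytic local parameter $\xi$ at $a$. Put $t=\xi^{1/N!}$. For a Laurent series in $t$, scalar or matrix, let $v$ denote the least exponent of $\xi$ occurring in it. For a nonzero polynomial $Q$ in the fields, let $K_Q\subset K$ be the ring generated by the polynomials and all $1/D^nQ$. A gauge transformation $F$ replaces $f$ by $D(F)^{-1}fF$.

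\medskip
\textbf{Theorem 1.} A gauge transformation meromorphic in $t$ brings $f$ to the form (\ref{special}), with rational $\gamma_i$ and with $P$ analytic in $t$. Moreover, there are $Q$, a matrix $R\in GL_N(K_Q((t)))$ and a matrix $h=\diag(h_1,\dots,h_r)$ with $h_i\in GL_{e_i}(K_Q[[t]])$ such that
\begin{equation}\label{diag}
D(R)^{-1}fR=hZ .
\end{equation}
The exponents $\gamma_i$ and the projectors $\Pi_i=R\diag(0,\dots,E_i,\dots,0)R^{-1}$ are determined by $f$. The series $\Pi_i$ contain only integer powers of $\xi$.

\medskip
Proof. Consider the map $b\mapsto D(b)f$ on rows over $K(\lambda)$. Take a nonzero row and its iterates for as long as they stay independent. Repeat this modulo their span until a basis is obtained, and list each chain in reverse order. In this basis $f$ is block lower-triangular. Each diagonal block is a companion matrix, with first row $(-a_1,\dots,-a_k)$, $a_k\ne0$, and with ones on the subdiagonal.

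For one such block let $\nu(j)$ be the lower convex hull of the points $(j,v(a_j))$, where $a_0=1$. Its slopes $\nu_j=\nu(j)-\nu(j-1)$ are nondecreasing. The gauge transformation $\diag(\xi^{-\nu(j-1)})$ turns the block into $P'\diag(\xi^{\nu_j})$, where $P'$ is the companion matrix with the regular coefficients $a_j\xi^{-\nu(j)}$. The $j$-th leading principal minor of $P'$ is $(-1)^ja_j\xi^{-\nu(j)}$. It is nonzero at $t=0$ whenever $j$ is a vertex of the polygon.

Next rescale the chains by powers of $\xi$ so that the off-diagonal blocks vanish to high order, and sort the coordinates by increasing exponent. Each minor required in (\ref{special}) is then, at $t=0$, a product of vertex minors. This gives the special form.

The remaining step is Theorem 1 of \cite{HP}, which we repeat in a form that displays the denominators. Write $P=\left(\begin{smallmatrix}P_{11}&P_{12}\\ P_{21}&P_{22}\end{smallmatrix}\right)$ and $Z=\xi^{\gamma_1}\diag(E_1,W)$, where $v(W)>0$. The equations
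\[
D(X)=(P_{21}+P_{22}WX)(P_{11}+P_{12}WX)^{-1},\qquad P_{11}Y+P_{12}=D(Y)W(P_{21}Y+P_{22})
\]
determine power series $X,Y$ recursively, and the only divisions are by shifts of $\det P_{11}(0)$. The gauge transformation $\left(\begin{smallmatrix}E&YW\\ X&E\end{smallmatrix}\right)$ replaces $P$ by $\diag(P_{11}+P_{12}WX,\ P_{21}Y+P_{22})$. At $t=0$ the second block is the Schur complement $P_{22}-P_{21}P_{11}^{-1}P_{12}$, so it inherits the condition on the minors. Induction on $r$ gives (\ref{diag}), and only finitely many denominators and their shifts occur.

Define $\Phi_n$ and $H_n$ for $n\in\ZZ$ by $\Phi_0=H_0=E$, $\Phi_{n+1}=D^n(f)\Phi_n$ and $H_{n+1}=D^n(h)H_n$. Then
\begin{equation}\label{Phi}
\Phi_n=D^n(R)\,H_nZ^nR^{-1},\qquad v(H_n)=v(H_n^{-1})=0 .
\end{equation}
For a vector $y\neq0$, the sequence $v(\Phi_ny)-n\gamma$ is therefore bounded on $\ZZ$ if and only if $\gamma=\gamma_i$ and $y\in\operatorname{Im}\Pi_i$ for some $i$. This describes $\gamma_i$ and $\Pi_i$ in terms of $f$. The substitutions $t\to\varepsilon t$ with $\varepsilon^{N!}=1$ fix $f$, hence they fix $\Pi_i$. \eop

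If $r=1$, the singularity is removed by this gauge transformation and the scalar factor $\xi^{n\gamma_1}$. If $r>1$, no such transformation removes it. We call a pair $\alpha=(a,i)$ with $1\le i<r$ a \emph{gap}, and $\sigma_\alpha=\gamma_{i+1}-\gamma_i$ its width. Gaps occur only at poles of $f^{\pm1}$, so there are finitely many. The sum in (\ref{count}) equals $\sum_\alpha\sigma_\alpha$.

\section{Diagonalization of the Lax pair and conserved densities}

Suppose that a quad system has the Lax representation $D_m(f)g=D(g)f$, where $D_m$ is the second shift and $g$ is invertible and meromorphic in $\lambda$. The operator $y\mapsto D_m^{-1}(gy)$ commutes with $L:y\mapsto D^{-1}(fy)$ and changes $v$ by a bounded amount. Since $v(L^ny)=v(\Phi_ny)$, it preserves each $\operatorname{Im}\Pi_i$. So $S=D_m(R)^{-1}gR$ is block-diagonal, and the conservation laws of \cite{HP},
\begin{equation}\label{cl}
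(D_m-1)\log\det h_i=(D-1)\log\det S_i ,
\end{equation}
hold at every point $a$.

As usual, densities are considered modulo constants and total differences of functions of the $u_n$. The class of $\rho$ is represented by its variational derivative, with components $\delta\rho/\delta u^s=\sum_n\partial (D^n\rho)/\partial u^s_0$. Its \emph{order} is the largest $n>0$ such that $\delta\rho/\delta u$ depends on $u_n$, and is $0$ if there is no such $n$. Let $\mathcal R$ be the complex span of the variational derivatives of all coefficients of all series $\log\det h_i$ at all points. Put
\[
\mathcal N(\ell)=\dim\{G\in\mathcal R:\ \ord G\le\ell\}.
\]

Write $\partial^s_n=\partial/\partial u^s_n$. We omit the index $s$ where possible. The matrices
\begin{equation}\label{char}
\widehat C^s_n=\sum_k\Phi_{k+1}^{-1}\,\partial^s_n(D^kf)\,\Phi_k=\Phi_M^{-1}\partial^s_n\Phi_M-\Phi_{-M}^{-1}\partial^s_n\Phi_{-M}\qquad(M\text{ large})
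\end{equation}
are rational in $\lambda$. Let $C^s_n$ be their traceless parts. They are the lattice form of Marvan's characteristic element and Sakovich's cyclic basis \cite{Mar,Sak}. Lattice invariants of this kind were studied by Igonin \cite{Ig}. From $D^n\Phi_k=\Phi_{k+n}\Phi_n^{-1}$ we get
\[
C_n=A^nC_0,\qquad\text{where } AX=f^{-1}D(X)f,\qquad A^nX=\Phi_n^{-1}D^n(X)\Phi_n .
\]
A gauge transformation over $K(\lambda)$ conjugates all the $C_n$ by one matrix, and $f\to(f^{-1})^T$ replaces $C_n$ by $-C_n^T$. Our rank condition is
\begin{equation}\label{H}
\text{the matrices } C^s_n \text{ span } sl_N(K(\lambda)).
\end{equation}
It is enough to test $0\le n\le N^2-2$. By Lemma 2 below, it is also enough that the $C_n^s$ generate $sl_N$ as a Lie algebra.

Give the fields complex values in the traces $\tr(C^s_0C^{s'}_n)$, in all possible ways. By L\"uroth's theorem the resulting functions of $\lambda$ generate a field $\CC(\eta)$, where $\eta(\lambda)$ is rational. We call $\eta$ the essential spectral parameter and put $\kappa=\deg\eta$.

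\medskip
\textbf{Theorem 2.} Suppose that (\ref{H}) holds and that $f$ has at least one gap. Then $\kappa\ge1$, and (\ref{count}) holds as $\ell\to\infty$.

\medskip
\textbf{Remark.} Condition (\ref{H}) cannot simply be dropped. Replacing a $2\times2$ matrix $f$ by its symmetric square doubles the sum in (\ref{count}), but changes neither $\mathcal R$ nor $\kappa$.
\medskip

For a gap $\alpha=(a,i)$ put $\Pi_{\le i}=\Pi_1+\dots+\Pi_i$, $\Pi_{>i}=E-\Pi_{\le i}$, and
\[
G_\alpha=\tr(\Pi_{\le i}C_0),\qquad
\chi_\alpha=\frac{\tr(\Pi_{i+1}C_0)}{e_{i+1}}-\frac{\tr(\Pi_{i}C_0)}{e_{i}},\qquad
w^{ss'}_{\alpha,n}=\tr(C^s_0\Pi_iC^{s'}_n\Pi_{i+1}).
\]
The first two are vectors with $d$ components. Choose $n_0\ge0$ so that $C_0$ and all $D^kf$ with $k<0$ are independent of $u_n$ for $n>n_0$.

\medskip
\textbf{Lemma 1.} (i) The block-diagonal part of $R^{-1}\widehat C_nR$ equals
\[
\lim_{M\to\infty}\bigl(H_M^{-1}\partial_nH_M-H_{-M}^{-1}\partial_nH_{-M}\bigr).
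\]
In particular, $\delta\log\det h_i/\delta u=\tr(\Pi_i\widehat C_0)$.

(ii) For $n>n_0$ we have $\partial_n^{s'}G^s_\alpha=\tr(C_0^s\Pi_{\le i}C_n^{s'}\Pi_{>i})$.

\medskip
Proof. Limits are taken coefficientwise. Differentiating (\ref{Phi}) gives
\begin{equation}\label{U}
R^{-1}(\Phi_k^{-1}\partial_n\Phi_k)R=U_k+H_k^{-1}\partial_nH_k-U_0,
\end{equation}
where $U_k=Z^{-k}H_k^{-1}(D^kR)^{-1}\partial_n(D^kR)H_kZ^k$. Each coefficient of $R$ involves finitely many variables, so the diagonal blocks of $U_k$ tend to zero as $|k|\to\infty$. This proves (i).

The block $(j,l)$ of $U_k$ carries the factor $\xi^{k(\gamma_l-\gamma_j)}$. Hence the upper blocks tend to zero as $k\to+\infty$, and the lower blocks as $k\to-\infty$. Let $n>n_0$. The left side of (\ref{U}) is zero for $k<0$ and equals $R^{-1}\widehat C_nR$ for large $k$. So the lower blocks of $U_0=R^{-1}\partial_nR$ vanish, and its upper blocks are those of $-R^{-1}C_nR$. It follows that $\partial_n\Pi_{\le i}=[RU_0R^{-1},\Pi_{\le i}]=\Pi_{\le i}C_n\Pi_{>i}$. \eop

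The vector $\tr\widehat C_0=\delta\log\det f/\delta u$ does not depend on $\lambda$. Thus $\mathcal R$ is spanned by this single vector and the coefficients of the $G_\alpha$, which are power series in $\xi$.

Let $\tilde C^s_{jl}$ be the blocks of $R^{-1}C_0^sR$. The second variation in Lemma 1(ii) is the sum, over $j\le i<l$, of the terms
\begin{equation}\label{terms}
\tr(C^s_0\Pi_jC^{s'}_n\Pi_l)=\xi^{n(\gamma_l-\gamma_j)}\tr\bigl(\tilde C^s_{lj}\,(H_n)_j^{-1}D^n(\tilde C^{s'}_{jl})\,(H_n)_l\bigr).
\end{equation}
This bounds the orders from above. For a lower bound we must exclude cancellations inside one trace, between coefficients, and between gaps.

\section{Relations between the series of densities}

\textbf{Lemma 2.} Let $f,f'\in GL_N(K((\tau)))$ involve only finitely many of the $u_n$. Then the span $\mathfrak m$ over $K((\tau))$ of the pairs $(C^s_n,C'^s_n)$ is a Lie subalgebra of $sl_N\oplus sl_N$.

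\medskip
Proof. Regard pairs as block-diagonal matrices, and form $A$ and $\Phi_k$ for $\diag(f,f')$. Choose a basis $X_j$ of $\mathfrak m$ among the pairs. Since $A\mathfrak m=\mathfrak m$, the elements $A^kX_j$ also form a basis. For large $|k|$ we have $\partial_0D^kX_j=0$, so the operator $\nabla_k=\partial_0+\ad(\Phi_k^{-1}\partial_0\Phi_k)$ annihilates this basis. By the Leibniz rule, $\nabla_k$ preserves $\mathfrak m$. So does $\nabla_M-\nabla_{-M}=\ad(C_0,C_0')$. Conjugating by $A^n$, we see that $\ad(C_n,C'_n)$ preserves $\mathfrak m$ for all $n$. \eop

From now on assume (\ref{H}). Let $\Omega$ be the field of complex Puiseux series in $\tau$, with valuation $v_\tau$. Below, $x$ and $x'$ denote nonzero elements of $\Omega$ with $v_\tau>0$. We substitute $t=x$ in series at a point $a$ and $t=x'$ in series at a point $b$, and write $G_\alpha(x)$, $\eta(x')$ and so on. The case $a=b$ is allowed.

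\medskip
\textbf{Lemma 3.} (i) If $\eta(x)=\eta(x')$, there is a bijection $\alpha\mapsto\alpha'$ from the gaps at $a$ to the gaps at $b$ such that
\begin{gather*}
G_\alpha(x)=G_{\alpha'}(x'),\qquad \chi_\alpha(x)=\chi_{\alpha'}(x'),\qquad w_{\alpha,n}(x)=w_{\alpha',n}(x'),\\
\sigma_\alpha\, v_\tau(\xi(x))=\sigma_{\alpha'}\,v_\tau(\xi(x')).
\end{gather*}
(ii) Conversely, either of the equalities $G_\alpha(x)=G_\beta(x')$ and $\chi_\alpha(x)=\chi_\beta(x')$ implies that $\eta(x)=\eta(x')$ and $\beta=\alpha'$.

\medskip
Proof. Apply Lemma 2 to $f(x)$ and $f(x')$, after replacing $\tau$ by a root. By (\ref{H}), $\mathfrak m$ projects onto both simple summands. By Goursat's lemma it is either the whole sum or the graph of an automorphism $\vartheta$ of $sl_N$.

The equality $\eta(x)=\eta(x')$ means that all traces $\tr(C^s_mC^{s'}_n)$ agree at $x$ and $x'$. In other words, $\mathfrak m$ is isotropic for the difference of the two trace forms. Automorphisms preserve the trace form, so this happens exactly when $\mathfrak m$ is a graph.

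In that case $\vartheta$ intertwines the two operators $A$, because it does so on the $C_n$. Put $\Gamma=v_\tau(\xi(x))\sum_j\gamma_j\Pi_j(x)$, and define $\Gamma'$ in the same way at $x'$. By (\ref{Phi}), a nonzero $X$ satisfies $[X,\Gamma]=\gamma X$ if and only if $v_\tau(A^nX)-n\gamma$ is bounded on $\ZZ$. Since $\vartheta$ changes $v_\tau$ by a bounded amount, it intertwines $\ad\Gamma$ and $\ad\Gamma'$. So it maps the traceless part of $\Gamma$ to that of $\Gamma'$.

Over an algebraic closure, $\vartheta$ has the form $X\mapsto BXB^{-1}$ or $X\mapsto-BX^TB^{-1}$. In the first case $B\Pi_jB^{-1}=\Pi'_j$, and we put $(a,i)'=(b,i)$. In the second case $B\Pi_j^TB^{-1}=\Pi'_{r+1-j}$, and we put $(a,i)'=(b,r-i)$. Substitution, together with $\tr C_0=0$, gives (i).

For (ii), note that $A\Pi_j=\Pi_j$, so $D^n\tr(\Pi_jC_0)=\tr(\Pi_jC_n)$. Either equality therefore yields a nonzero linear form on $sl_N\oplus sl_N$ that vanishes on $\mathfrak m$. Hence $\mathfrak m$ is a graph and (i) applies. By (\ref{H}), different gaps at $b$ have different $G$ and different $\chi$, so $\beta=\alpha'$. \eop

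If $\eta$ were constant, part (i) with $a=b$, $x=\tau$, $x'=\tau^2$ would make the total width of the gaps at $a$ equal to twice itself. So $\kappa\ge1$ as soon as there is a gap.

After a M\"obius transformation of $\eta$, we may assume that $\eta$ is finite at all points with gaps. Choose the local parameters there so that
\[
\eta-\eta(a)=\xi^{\epsilon_a},
\]
where $\epsilon_a$ is the ramification index. This does not change $\mathcal R$. Let $k_\alpha$ be the greatest common divisor of $\epsilon_a$ and all exponents occurring in $G_\alpha$, and put $\zeta_\alpha=\xi^{k_\alpha}$. By Lemma 3, $G_\alpha(x)=G_\alpha(x')$ holds if and only if $\zeta_\alpha(x)=\zeta_\alpha(x')$. The same lemma then shows that each $w_{\alpha,n}$ is a series in $\zeta_\alpha$.

Call gaps $\alpha$ at $a$ and $\beta$ at $b$ \emph{related} if $G_\alpha(x)=G_\beta(x')$ for some $x,x'$. Then $G_\beta$ is obtained from $G_\alpha$ by a substitution $\xi\to\mathrm{const}\cdot\xi^{\epsilon_b/\epsilon_a}$. So this is an equivalence relation, and related gaps give the same densities up to constant factors. Moreover $k_\alpha/\epsilon_a=k_\beta/\epsilon_b$ and $\sigma_\alpha/\epsilon_a=\sigma_\beta/\epsilon_b$, whence $\sigma_\alpha/k_\alpha=\sigma_\beta/k_\beta$.

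Fix $\alpha$ and $x$. The equation $\eta(\lambda')=\eta(x)$ has $\kappa$ distinct solutions $\lambda'\in\Omega$. Lemma 3 assigns exactly one gap $\alpha'$ to each solution, and each gap $\beta$ related to $\alpha$ is assigned to exactly $k_\beta$ solutions. Thus $\sum k_\beta=\kappa$ over each class. If $\cA$ contains one gap from each class, we obtain
\begin{equation}\label{sum}
\sum_{\alpha\in\cA}\frac{\sigma_\alpha}{k_\alpha}=\frac1\kappa\sum_{\text{all gaps}}\sigma_\beta .
\end{equation}

\section{Orders of the conserved densities}

Let $\varphi=(\varphi_\alpha)_{\alpha\in\cA}$ be a nonzero family of polynomials $\varphi_\alpha\in\CC[\zeta_\alpha^{-1}]$. Write $\CT$ for the constant term of a series, and put
\[
G_\varphi=\sum_{\alpha\in\cA}\CT(\varphi_\alpha G_\alpha),\qquad |\varphi|=\max_{\alpha\in\cA}\frac{-v(\varphi_\alpha)}{\sigma_\alpha}.
\]
By \S4, the vectors $G_\varphi$ and $\tr\widehat C_0$ span $\mathcal R$.

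\medskip
\textbf{Theorem 3.} Under the hypotheses of Theorem 2 there is a constant $c_0$ such that
\[
|\varphi|-c_0\le\ord G_\varphi\le|\varphi|+c_0\qquad\text{for all }\varphi\neq0 .
\]
In particular, the coefficient of $\zeta_\alpha^m$ in $G_\alpha$ has order $mk_\alpha/\sigma_\alpha+O(1)$. The linear relations among all these coefficients, $\alpha\in\cA$, $m\ge0$, form a finite-dimensional space.

\medskip
The idea is to change the fields in the middle of the interval $[0,n]$. We show that linear combinations of such changes can isolate one gap in (\ref{terms}) and multiply its term by any sufficiently high power of $\zeta_\alpha$.

\subsection{Perturbations of a periodic background}

Take one polynomial $Q$ for all points with gaps. Call a sequence $u\in(\CC^d)^\ZZ$ \emph{admissible} if no $D^nQ$ vanishes on it. All our series can be evaluated on admissible sequences.

By (\ref{H}), for each $\alpha=(a,i)$ there are indices $s,s'$ with $\tilde C^s_{i+1,i}\ne0$ and $\tilde C^{s'}_{i,i+1}\neq0$. Fix an admissible sequence $u^\circ$ of some period $p$ on which these blocks stay nonzero and the $C_n^s$ still span $sl_N$. These requirements amount to the nonvanishing of finitely many nonzero rational functions, so a generic sequence of large period meets them. A \emph{perturbation} is an admissible sequence that differs from $u^\circ$ on a finite set, called its support.

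Let $d_\alpha=e_ie_{i+1}$. Consider the algebra
\[
\gB=\bigoplus_{\alpha\in\cA}\mathrm{Mat}_{d_\alpha}(\CC[[t]]),
\]
whose $\alpha$-th summand acts on matrices of size $e_i\times e_{i+1}$ and has unit $1_\alpha$. Define $\Theta_{j,k}(u)\in\gB$ by its components
\[
X\mapsto (H_kH_j^{-1})_i^{-1}\,X\,(H_kH_j^{-1})_{i+1},
\]
evaluated on $u$. Then $\Theta_{j,k}\Theta_{k,l}=\Theta_{j,l}$. Put $\theta=\Theta_{0,p}(u^\circ)$, which is invertible in $\gB$. For a perturbation $u$ put
\[
J(u)=\lim_{k\to\infty}\theta^{-k}\,\Theta_{-kp,kp}(u)\,\theta^{-k}.
\]
To see that the limit exists, fix a precision $\nu$. Choose $\varrho$ so that $Q$, and the matrices $h^{\pm1}$ and $R^{-1}C_0R$ modulo $\xi^\nu$, involve only the $u_j$ with $|j|<\varrho$. Then the sequence stabilizes modulo $\xi^\nu$, and
\begin{equation}\label{Jost}
\Theta_{jp,kp}(u)\equiv\theta^{-j}J(u)\theta^k \pmod{\xi^\nu}\quad\text{if $u$ is supported in }[jp+\varrho,\,kp-\varrho].
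\end{equation}
Let $\gA$ be the $t$-adic closure of the complex span of all $J(u)$.

\medskip
\textbf{Lemma 4.} (i) For each $\nu$ there is a length such that, for every interval at least that long, the $J(u)$ with support in the interval span $\gA$ modulo $\xi^\nu$.

(ii) $\gA$ is an algebra with unit.

(iii) The projection $\gA_\alpha$ spans $\mathrm{Mat}_{d_\alpha}(\CC((t)))$ over $\CC((t))$.

(iv) If $d_\alpha=d_\beta$ and $\det X_\alpha(x)=\det X_\beta(x')$ for all $X\in\gA$, then $\alpha=\beta$ and $\zeta_\alpha(x)=\zeta_\alpha(x')$.

\medskip
Proof. (i) Modulo $\xi^\nu$ the space $\gA$ is finite-dimensional, so finitely many $J(u)$ span it. Translating $u$ by $p$ conjugates $J(u)$ by $\theta$. Hence $\theta\gA\theta^{-1}=\gA$, and the translates of this finite set by any multiple of $p$ also span.

(ii) Let $u$ be supported to the left of $-\varrho$ and $u'$ to the right of $\varrho$. Making both changes gives a perturbation $u''$, and (\ref{Jost}) gives $J(u'')\equiv J(u)J(u')$ modulo $\xi^\nu$. Now use (i) and the closedness of $\gA$. The unit is $J(u^\circ)$.

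(iii) The derivatives $\partial_nJ(u^\circ)$ lie in $\gA$, since modulo each $\xi^\nu$ they are limits in a finite-dimensional subspace. By Lemma 1(i), their $\alpha$-components are the maps $X\mapsto Xb_{i+1}-b_iX$, where the $b_j$ are the diagonal blocks of $R^{-1}C_nR$ on $u^\circ$. By the choice of $u^\circ$, the span of these maps contains all left and right multiplications. These generate the full matrix algebra.

(iv) Lemma 1(i) gives $\partial_0\log\det J(u)_\alpha=d_\alpha\chi_\alpha$ on every perturbation $u$. So $\chi_\alpha(x)=\chi_\beta(x')$ on all perturbations. Each coefficient of this equality is rational in finitely many variables, and generic values of these variables occur in perturbations. The equality thus holds identically. By Lemma 3, $G_\alpha(x)=G_\beta(x')$. The claim follows from the definitions of $\cA$ and $\zeta_\alpha$. \eop

Properties (ii)--(iv) have the following consequence, which is proved in the Appendix.

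\medskip
\textbf{Lemma 5.} There is $c_2\ge0$ such that $y1_\alpha\in\gA$ whenever $\alpha\in\cA$, $y\in\CC[[\zeta_\alpha]]$ and $v(y)\ge c_2$.

\subsection{Proof of Theorems 3 and 2}

Let $\sigma_-$ and $\sigma_+$ be the least and the greatest width among all gaps. Choose $c_1\ge0$ with $v(R^{-1}C_0^sR)\ge-c_1$ at all points with gaps. By Lemma 1(ii) and (\ref{terms}), $v(\partial_nG_\alpha)\ge n\sigma_\alpha-2c_1$ for $n>n_0$. Hence $\partial_nG_\varphi=0$ when $n>\max(n_0,\,|\varphi|+2c_1/\sigma_-)$. This is the upper bound.

For the lower bound we may assume that $|\varphi|$ is large. Let $\alpha$ attain the maximum in $|\varphi|$, and take the indices $s,s'$ chosen for $\alpha$ in \S5.1. For $n=kp$, $\beta=(b,j)\in\cA$ and $X\in\gA$ put
\[
\Lambda_\beta(X)=\tr\Bigl(\tilde C^s_{j+1,j}(u^\circ)\cdot (X\theta^k)_\beta\bigl(\tilde C^{s'}_{j,j+1}(u^\circ)\bigr)\Bigr).
\]
By Lemma 4(iii), the $\CC[[t]]$-span of $\gA_\alpha$ contains all matrices divisible by some fixed power of $t$. For $\beta=\alpha$ both blocks $\tilde C$ are nonzero, and $\theta$ preserves $v$. So there is $c_3\ge0$, independent of $k$ and $\alpha$, such that
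\begin{equation}\label{X0}
v(\Lambda_\alpha(X_0))\le c_3\quad\text{for some }X_0\in\gA ,
\end{equation}
where $X_0$ may depend on $k$.

Put $\Delta=(c_2+c_3)/\sigma_-$ and $c_4=(\Delta+p)\sigma_+$. Choose $n=kp$ with $|\varphi|-\Delta-p<n\le|\varphi|-\Delta$. The series $\psi_\beta=\varphi_\beta\xi^{n\sigma_\beta}$ then satisfy
\begin{equation}\label{psi}
v(\psi_\beta)\ge-c_4\quad\text{for all }\beta,\qquad v(\psi_\alpha)\le-c_2-c_3 .
\end{equation}
Fix an integer $\nu>2c_1+c_3+c_4$. None of these constants depends on $\varphi$. For large $|\varphi|$ we therefore have $n>n_0$ and $n\sigma_->2c_1+c_4$, and the interval $[\varrho,n-\varrho]$ is long enough for Lemma 4(i).

Suppose that $\partial_n^{s'}G^s_\varphi=0$. The terms (\ref{terms}) with non-adjacent blocks have $v\ge n(\sigma_\beta+\sigma_-)-2c_1$, so they do not contribute to the constant term. What remains is
\[
\sum_{\beta\in\cA}\CT\bigl(\varphi_\beta w^{ss'}_{\beta,n}\bigr)=0 .
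\]
Evaluate this on a perturbation $u$ supported in $[\varrho,n-\varrho]$. By (\ref{terms}) and (\ref{Jost}),
\begin{equation}\label{wJ}
\xi^{-n\sigma_\beta}w^{ss'}_{\beta,n}(u)\equiv\Lambda_\beta(J(u))\pmod{\xi^{\nu-2c_1}} .
\end{equation}
Since $\nu-2c_1>c_4$, Lemma 4(i) now gives
\begin{equation}\label{zero}
\sum_{\beta\in\cA}\CT\bigl(\psi_\beta\Lambda_\beta(X)\bigr)=0\qquad\text{for all }X\in\gA .
\end{equation}

Since $\nu-2c_1>c_3$, relations (\ref{X0}) and (\ref{wJ}) show that $\xi^{n\sigma_\alpha}\Lambda_\alpha(X_0)$ has the same leading term as some linear combination of the $w^{ss'}_{\alpha,n}(u)$. These are series in $\zeta_\alpha$. So the leading term of $\psi_\alpha\Lambda_\alpha(X_0)$ is a nonzero multiple of $\zeta_\alpha^{-m}$ for an integer $m$. By (\ref{X0}) and (\ref{psi}), $v(\zeta_\alpha^m)\ge c_2$.

By Lemma 5, the element $X=\zeta_\alpha^m1_\alpha X_0$ belongs to $\gA$. For this $X$ only the term $\beta=\alpha$ survives in (\ref{zero}), and it is nonzero. This contradiction shows that $\ord G_\varphi\ge n>|\varphi|-\Delta-p$. Theorem 3 is proved.

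The families with $|\varphi|\le\ell$, together with zero, form a space of dimension $\sum_{\alpha\in\cA}(\lfloor\ell\sigma_\alpha/k_\alpha\rfloor+1)$. By Theorem 3 the map $\varphi\mapsto G_\varphi$ has a finite-dimensional kernel, and the preimage of $\{\ord\le\ell\}$ lies between $\{|\varphi|\le\ell-c_0\}$ and $\{|\varphi|\le\ell+c_0\}$. For large $\ell$, adjoining $\tr\widehat C_0$ changes the dimension by at most one. Thus
\[
\mathcal N(\ell)=\ell\sum_{\alpha\in\cA}\frac{\sigma_\alpha}{k_\alpha}+O(1),
\]
and (\ref{sum}) gives Theorem 2. \eop

\section{The quad systems of type $A^{(1)}_{N-1}$}

In both applications we test the hypotheses on constant fields. There $C_n=f^{-n}C_0f^n$, so in an eigenbasis of $f$ the entries of $C_n$ are geometric progressions. We use two observations.
\begin{itemize}
\item If the $C_n$ span all off-diagonal matrices on a constant field, then they generate $sl_N$ there, and hence for generic fields. By Lemma 2 with $f'=f$, condition (\ref{H}) holds.
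\item Suppose that $\tr(C^s_0C^{s'}_n)=\sum_j b_jz_j^n$ on a constant field, with distinct $z_j$ and nonzero $b_j$. Then the elementary symmetric functions of the $z_j$ lie in $\CC(\eta)$, because up to sign they are the coefficients of the minimal recurrence of this sequence.
\end{itemize}

The reduction of the discrete KP equation studied in \cite[\S4]{HP} has the Lax matrix
\[
f=p\,D(V)V^{-1}-\lambda\Lambda,\qquad V=\diag\bigl(u^j/u^{j-1}\bigr)_{j=1}^N,\qquad u^0=u^N=1 .
\]
Here $\Lambda$ is the cyclic shift matrix, and $p\ne0$ is now the lattice parameter. In \cite{HP} three conservation laws are computed for each of $N=2,3,4$, and the logarithmic law is given for general $N$.

\medskip
\textbf{Proposition 1.} For every $N\ge2$ we have $\mathcal N(\ell)=\ell+O(1)$. The $N$ singular points $\lambda^N=p^N$ give the same densities. The coefficient of $(\lambda-p)^m$ in $G_{(p,1)}$ has order exactly $m+2$ for every $m\ge0$.

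\medskip
Proof. Put $\varepsilon=e^{2\pi i/N}$ and $Y_k=\diag(\varepsilon^{kl})_{l=1}^N$. On $V=E$ the matrix $f$ has eigenvectors $b_j=(\varepsilon^{jl})_l$ with eigenvalues $m_j=p-\lambda\varepsilon^j$, where $j$ is taken modulo $N$. Varying $V$ in the direction $Y_k$, $k\not\equiv0$, gives $C^{(k)}_0=p(Y_kf^{-1}-f^{-1}Y_k)$. Therefore
\[
C_n^{(k)}b_j=p\Bigl(\frac1{m_j}-\frac1{m_{j+k}}\Bigr)\Bigl(\frac{m_j}{m_{j+k}}\Bigr)^nb_{j+k}.
\]
For fixed $k$ the $N$ ratios are distinct, so (\ref{H}) holds. Furthermore,
\begin{equation}\label{AN}
\tr\bigl(C_0^{(-1)}C_n^{(1)}\bigr)=-p^2\sum_j\Bigl(\frac1{m_j}-\frac1{m_{j+1}}\Bigr)^2\Bigl(\frac{m_j}{m_{j+1}}\Bigr)^n .
\end{equation}
So $\CC(\eta)$ contains the function $\sum_jm_j/m_{j+1}$, which has degree $N$. On the other hand, conjugation by $Y_1$ replaces $\lambda$ by $\varepsilon\lambda$, so $\CC(\eta)\subset\CC(\lambda^N)$. Hence $\CC(\eta)=\CC(\lambda^N)$ and $\kappa=N$.

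There is no gap at infinity, since $\lambda^{-1}f$ is regular and invertible there. Let $\xi=\lambda-p$. The Gauss factorization gives $f=F_1ZF_2$ with $Z=\diag(1,\dots,1,\xi)$, where $F_1$ and $F_2$ are regular and invertible at $\xi=0$. The potential $PZ$ with $P=D(F_2)F_1$ is gauge equivalent to $f$. Its leading minor of order $N-1$ is nonzero at $\xi=0$ if and only if $\Phi_2^{-1}$ has a double pole, and this is so on $V=E$. Thus there is one gap, of width $1$. Also $R^{\pm1}$ is regular at $\xi=0$ and defined on $V=E$. The first two claims follow from Lemma 3 and Theorem 2.

Here we can take $n_0=1$, and $C_0$ has at most a simple pole. So $v(\partial_nG_{(p,1)})\ge n-2$ for $n\ge2$. On $V=E$ the projector $\Pi_2$ is the spectral projector onto $b_0$. By Lemma 1(ii), the second variation in the directions $Y_{-1},Y_1$ is then the term $j=0$ of (\ref{AN}), which has $v=n-2$. Hence the coefficient of $\xi^m$ depends on $u_{m+2}$ and on no later variable. \eop

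\section{The discrete Tzitzeica equation}

The Lax matrix of this equation \cite[\S5]{HP} depends only on $\mu=\lambda^2$, which we take as the spectral parameter. Denote the field by $u$ and the constant of the equation by $c\neq0$. With $y=(x,x_1,z)^T$, where subscripts denote shifts, system (\ref{sys}) reads
\begin{gather*}
z_1=-x+ux_1+uz,\\
(u-c)u_1x_2=c(\mu-u_1)x+c(uu_1-1)x_1+(c-\mu)uu_1z .
\end{gather*}
In \cite{HP} the point $\mu=\infty$ is treated by a specially chosen cut-off transformation, and two densities are displayed.

\medskip
\textbf{Proposition 2.} For this system $\mathcal N(\ell)=\ell/2+O(1)$. The points $\mu=0$ and $\mu=\infty$ give the same densities. The coefficient of $\mu^{-m}$ at infinity has order $2m+O(1)$.

\medskip
Proof. Eliminating $z$ is a gauge transformation. It gives
\begin{equation}\label{Tz}
x_3-Tx_2+\mu Tx_1-\mu x=0,\qquad T=\frac{uu_1u_2-c}{u_2(u_1-c)} .
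\end{equation}
The Newton polygons give the exponents $(0,\frac12,\frac12)$ at $\mu=0$ and $(-\frac12,-\frac12,0)$ at $\mu=\infty$. There are no other gaps, so the total width is $1$.

Take a constant field with $T\ne0,\pm1$. Let $m_1,m_2,m_3$ be the roots of $m^3-Tm^2+\mu Tm-\mu$. As $\mu\to0$ we have $m_1\to T$ and $m_{2,3}\sim\pm\sqrt{-\mu/T}$. Also $m_2+m_3\not\equiv0$, because $T$ is not a root. So the six ratios $m_l/m_j$, $l\ne j$, are distinct and nonconstant. In the eigenbasis $(1,m_l,m_l^2)^T$ of the companion matrix of (\ref{Tz}), the off-diagonal entries of $C_0$ are
\[
(C_0)_{jl}=\frac{m_l(m_l-\mu)}{m_j\prod_{k\ne j}(m_j-m_k)}\ \sum_k\frac{\partial (D^kT)}{\partial u}\Bigl(\frac{m_l}{m_j}\Bigr)^k .
\]
They are nonzero, since $\mu$ is not a root and the sum is a nonzero Laurent polynomial in a nonconstant ratio. Hence (\ref{H}) holds, and $\CC(\eta)$ contains
\[
\sum_{j,l}\Bigl(\frac{m_l}{m_j}\Bigr)^2=T^4+4T^2-2T^3(\mu+\mu^{-1}).
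\]

Conversely, write (\ref{Tz}) as $L_\mu x=0$ with $L_\mu=T^{-1}(D^3-\mu)-D^2+\mu D$. The formal adjoint satisfies
\[
L_\mu^\dagger\,(1-\mu D^3)=-\mu(D^{-3}-\mu)\,L_{1/\mu}.
\]
For $\mu^2\neq1$ the operator $1-\mu D^3$ is injective on the solutions of $L_{1/\mu}x=0$. So $f(1/\mu)$ is gauge equivalent to $(f(\mu)^{-1})^T$, and $\eta$ is invariant under $\mu\to1/\mu$. Thus $\CC(\eta)=\CC(\mu+\mu^{-1})$ and $\kappa=2$. This function is unramified at $0$ and $\infty$. The claims now follow from Theorem 2, Lemma 3 and Theorem 3. \eop

\section{Appendix. Proof of Lemma 5}

The lemma is an analogue, for associative algebras, of openness theorems such as that of Pink \cite{Pink}. We use the theorem of Formanek and Razmyslov \cite{For,Raz}. It states that for every $k$ there is a multilinear noncommutative polynomial with rational coefficients whose values on $k\times k$ matrices, over any field of characteristic zero, are scalar and not all zero. Such a polynomial vanishes on smaller matrices, as one sees by placing them in a corner.

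Each $\gA_\alpha$ is infinite-dimensional. Otherwise its elements would be algebraic over $\CC$ and would have constant determinants. This contradicts Lemma 4(iv) with $x=\tau$, $x'=\tau^2$.

Let $\gJ_k$ be the ideal of $\gA$ formed by the elements of $\gA\cap t\gB$ whose components of size $d_\alpha>k$ vanish. We prove the following statement by descending induction on $k$, and obtain the lemma for the components of size $k$ along the way.
\begin{quote}
$(*)_k$\quad After projection to the components of size at most $k$, the ideal $\gJ_k$ has finite codimension in $\gA$.
\end{quote}
For the largest size this holds because $\gB/t\gB$ is finite-dimensional. Assume $(*)_k$. If no component has size $k$, then $(*)_{k-1}$ is the same statement. Otherwise let $\gB'$ be the sum of the components of size $k$, and let $\gA'$ be the projection of $\gA$ to $\gB'$.

\emph{A central element.} For $d_\alpha=k$, the projection of $\gJ_k$ is a nonzero ideal of $\gA_\alpha$. By Lemma 4(iii) it spans the full matrix algebra. So the central polynomial takes a value on $\gJ_k$ whose $\alpha$-component is nonzero. A generic linear combination $\omega\in\gJ_k$ of such values has nonzero scalar components $\omega_\alpha\in t\CC[[t]]$ for all $d_\alpha=k$, and its other components are zero. Since $\gA$ is closed, $\gA'$ is a $\CC[[\omega]]$-submodule of the finitely generated module $\gB'$. Note that $\omega\gA'=\omega\gA\subset\gJ_k$.

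\emph{Separation of the components.} Extend scalars from $\CC((\omega))$ to its algebraic closure $\Omega$, with $\omega=\tau$. Then $\gB'[\omega^{-1}]$ becomes a sum of algebras $\mathrm{Mat}_k(\Omega)$, indexed by the pairs $(\alpha,x)$ with $\omega_\alpha(x)=\tau$. By Lemma 4(iii), each summand is an irreducible representation of $\gA'[\omega^{-1}]\otimes\Omega$. By Lemma 4(iv), equivalent representations have the same $\alpha$ and the same $\zeta_\alpha(x)$.

Let $y\in\CC[[\zeta_\alpha]]$. The element $y1_\alpha$ acts by a scalar in each representation, and by the same scalar in equivalent ones. By the density theorem it belongs to $\gA'[\omega^{-1}]\otimes\Omega$, and hence to $\gA'[\omega^{-1}]$.

\emph{A uniform bound.} The module $\gA'[\omega^{-1}]\cap\gB'$ is finitely generated, so some power $\omega^j$ maps it into $\gA'$. If $v(y)\ge(j+1)v(\omega_\alpha)$, then $\omega^{-j-1}y1_\alpha$ lies in this module. Therefore $y1_\alpha\in\omega\gA'\subset\gA$. This proves the lemma for $d_\alpha=k$.

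\emph{The induction step.} The subspace $\omega\gA'$ has finite codimension in $\gA'$. So the elements of $\gJ_k$ whose $\gB'$-part lies in $\omega\gA'$ form a subspace of finite codimension. Subtracting that part gives an element of $\gJ_{k-1}$ with the same smaller components. This proves $(*)_{k-1}$. \eop

\section{Conclusions}

For rational Lax operators, the diagonalization theorem of \cite{HP} holds at every singular point once cut-off transformations and fractional exponents are admitted. Under condition (\ref{H}), its output is determined up to a finite-dimensional space. The only infinite families of relations are those caused by the essential spectral parameter, and the independent densities are counted by (\ref{count}).

Formula (\ref{count}) is exact, up to $O(1)$, for the densities obtained by diagonalization. For the set of all conserved densities of a quad system in the given direction it is a lower bound, and we do not claim that no others exist. Lax operators whose matrices $C_n$ span a proper subalgebra of $sl_N$, such as an orthogonal or symplectic one, are covered by Theorem 1 but not by Theorem 2.

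\end{document}
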